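\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathscr{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Functional equations of the Herglotz-Zagier-Novikov function]{A complete set of functional equations for the Herglotz-Zagier-Novikov function}
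\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, 39B32; Secondary 12H05, 30D05, 33E20}
\keywords{functional equations, Herglotz function, dilogarithm, natural boundary, differential independence}

\begin{abstract}
Choie and Kumar found two, three and six-term functional equations for the Herglotz-Zagier-Novikov function $\F(x;u,v)$. We determine all of its linear functional equations. The three arguments may be arbitrary algebraic functions of any number of variables, any branch may be used, and the coefficients and the right-hand side may be arbitrary functions of closed form. Apart from the dilogarithm evaluations at rational $x$, every such equation follows from the two-term equation, a subdivision formula attached to the finite subgroups of $(\CC^*)^2$, and two four-term equations in which $x$ is constant. Neither four-term equation can be omitted. For constant $x$ we also show that there are no further algebraic or differential relations.
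\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Motivation}

Zagier \cite{zagier} expressed the Kronecker limit formula for a real quadratic field through the Herglotz function
\begin{equation}\label{herglotz}
F(x)=\int_0^\infty\left(\frac1{1-e^{-s}}-\frac1s\right)\log(1-e^{-xs})\,ds,
\end{equation}
and Novikov \cite{novikov} gave another such formula in terms of
\begin{equation}\label{defn}
\F(x;u,v)=\int_0^1\frac{\log(1-ut^x)}{v^{-1}-t}\,dt,\qquad \re(x)>0.
\end{equation}
Choie and Kumar \cite{ck} named \eqref{defn} the \emph{Herglotz-Zagier-Novikov function}. For $0<|u|,|v|<1$ they continued it to $x\in\CC':=\CC\setminus(-\infty,0]$ by the series
\begin{equation}\label{series}
\F(x;u,v)=-\sum_{m,k\ge1}\frac{u^mv^k}{m(mx+k)},
\end{equation}
and they evaluated it in dilogarithms at rational $x$. Their main theorem \cite[Theorem 2.3]{ck} states that
\[
\F(x;u,v)+\F\left(\tfrac1x;v,u\right)=-\log(1-u)\log(1-v)
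\]
and expresses
\begin{equation}\label{three}
\F(x;u,v)-\F(x+1;uv,v)-\F\left(\tfrac{x}{x+1};u,uv\right)
\end{equation}
in logarithms and dilogarithms. It also contains a six-term equation, which is a sum of two instances of \eqref{three}.

Further equations are known. Bansal, Maji and Singh \cite[Theorem 2.1]{bms} extended the duplication formulas of \cite{ck} to multiplication by any integer. Choie and Kumar \cite{ck2} treated a higher weight version of $\F$. For the limiting case $F(x)$, Radchenko and Zagier \cite{rz} found an equation for each Hecke operator, and Banerjee and Mandal \cite{bm} did the same for the derivatives of the higher order Herglotz-Zagier functions.

These results all construct equations. Our aim is to find the complete list for $\F$, just as the five-term relation accounts for the dilogarithm equations whose arguments are rational functions (see \cite{dejeu}). We first prove a \emph{subdivision formula} (Theorem \ref{subdiv}), which contains the three-term equation, the multiplication formulas and Hecke equations for $\F$. One might expect that this formula and the two-term equation generate everything. They do not. For instance, when $x$ and $c$ are constant,
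\[
\F(x;u,v)-\F(x;u^{-1},v^{-1})-\F(x;e^{cx}u,e^cv)+\F(x;e^{-cx}u^{-1},e^{-c}v^{-1})
\]
has a closed form, and this is independent of the previous equations. A second four-term equation holds for constant non-real $x$. Our main result, Theorem \ref{main}, is that these four families are complete, even if $x$, $u$ and $v$ are all arbitrary algebraic functions. For constant $x$, Theorem \ref{diffind} excludes nonlinear and differential relations too.

Several ideas are borrowed. Subdivision of cones is the basic tool in Shintani's method and in the cocycle of Sharifi and Venkatesh \cite{sv}, which is built from the symbol $\{1-u,1-v\}$. The natural boundary of $F$ was found in \cite[Proposition 1]{rz} by means of the eta function; our formula \eqref{reflection} is the analogue for $\F$, and a related formula is given in \cite{ck2}. For constant $x$ we adapt an argument of Ostrowski \cite{ostrowski}, in the spirit of the Galois-theoretic proof of H\"older's theorem in \cite{hs}.

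The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Functional equations of $\F(x;u,v)$}\label{results}

For $x\in\CC'$ and $u,v\in\CC^*$ with $v\ne1$, we extend \eqref{defn} by
\begin{equation}\label{ray}
\F(x;u,v)=\int_R\frac{\log(1-ue^{-xs})}{v^{-1}e^s-1}\,ds .
\end{equation}
Here $R$ is an open ray from $0$ which avoids the singularities and on which $\re(s)>0$ and $\re(xs)>0$, and the logarithm tends to $0$ along $R$. For $|u|,|v|\le1$ the choice of $R$ is immaterial. In general $\F$ is multivalued. We also put
\[
\F(x;u,1):=-\F(1/x;1,u)\quad(u\ne1),\qquad \F(x;1,1):=F(x).
\]
As in \cite{ck}, nonsingular integer matrices act on triples $\p=(x;u,v)$ by
\begin{equation}\label{action}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\p=\left(\frac{ax+b}{cx+d};u^av^b,u^cv^d\right).
\end{equation}
For $\zeta=(\alpha,\beta)\in(\CC^*)^2$ we write $\p\zeta=(x;\alpha u,\beta v)$. The group of $n$-th roots of unity is denoted by $\mu_n$.

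\subsection{The subdivision and inversion formulas}
Let $H\subset(\CC^*)^2$ be a subgroup of finite order $n$. The pairs $(a,b)\in\ZZ^2$ with $\alpha^a\beta^b=1$ for all $(\alpha,\beta)\in H$ form a lattice $H^\perp$ of index $n$. An \emph{$H$-chain} is a sequence $(a_0,b_0),\dots,(a_r,b_r)$ in $H^\perp$, with nonnegative entries and $b_0=a_r=0$, such that each matrix
\[
M_j=\begin{pmatrix}a_{j-1}&b_{j-1}\\a_j&b_j\end{pmatrix}\qquad(1\le j\le r)
\]
has determinant $n$. Chains exist for every $H$, by the usual continued fraction construction.

\begin{theorem}[Subdivision formula]\label{subdiv}
Let $\p=(x;u,v)$ with $x\in\CC'$ and $0<|u|,|v|<1$. For every $H$-chain we have, with $w_j=u^{a_j}v^{b_j}$,
\begin{equation}\label{subdiveq}
\sum_{\zeta\in H}\F(\p\zeta)-\sum_{j=1}^r\F(M_j\p)
=-\sum_{j=1}^{r-1}\left\{\F\left(\frac{a_{j-1}}{a_j};w_{j-1},w_j\right)+\frac{n\,\Li(w_j)}{a_j(a_jx+b_j)}\right\}.
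\end{equation}
\end{theorem}

The right-hand side is a combination of dilogarithms by \cite[Theorem 2.5]{ck}. The trivial group and the chain $(1,0),(1,1),(0,1)$ show that \eqref{three} equals $-\F(1;u,uv)-\Li(uv)/(x+1)$. The groups $\mu_n\times1$ and $1\times\mu_n$ give the formulas of \cite{bms}. Summation over all $H$ of order $n$ gives a Hecke equation: an element of order $k\mid n$ lies in $\sum_{k\mid d\mid n}n/d$ such groups, so the first sum becomes $\sum_{d\mid n}(n/d)\F(x;u^d,v^d)$.

\begin{proposition}[Inversion formula]\label{inversion}
Let $x>0$, $u,v<0$ and $z=(-u)(-v)^{-x}$. Then
\begin{align*}
\F(x;u,v)-\F(x;u^{-1},v^{-1})&=\frac1x\Li(u)+x\,\Li(v^{-1})-\log(-u)\log(1-v^{-1})\\
&\quad+\int_0^\infty\frac{\log(1+zt^x)}{t(1+t)}\,dt .
\end{align*}
\end{proposition}

Up to normalization, the last term is Woronowicz's integral \cite{woronowicz} for the logarithm of Faddeev's quantum dilogarithm. It is unchanged by $(u,v)\mapsto(e^{cx}u,e^cv)$, which explains the four-term equation of the Introduction.

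\subsection{The complete list}
We work on a ball in some $\CC^d$. \emph{All statements are understood after passing to a smaller ball if necessary.}

A holomorphic function of one variable is \emph{of closed form} if
\begin{enumerate}
\item it is differentially algebraic, that is, it satisfies a nontrivial algebraic differential equation; and
\item it continues analytically along every path avoiding a fixed countable set.
\end{enumerate}
A function of several variables is of closed form if its restriction to each complex line is. This class is stable under sums, products, differentiation and integration in one variable. It contains everything built from algebraic functions, exponentials, polylogarithms, hypergeometric functions and elliptic functions; for condition (2) see \cite{khovanskii}.

From now on a \emph{triple} $\p=(x;u,v)$ consists of algebraic functions holomorphic on the ball, with $u$ and $v$ nowhere zero and each either nowhere or identically $1$. It is \emph{admissible} if $x$ takes its values in $\CC'$. In that case $\F(\p)$ denotes any holomorphic branch; we shall see that two branches differ by a function of closed form. A triple is \emph{degenerate} if $x$ is a rational constant or if $x,u,v$ are all constant.

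We attach a symbol $[\p]$ to each admissible triple and extend $\F$ linearly to formal sums of symbols. Consider the following sums.
\begin{align}
&[x;u,v]+[1/x;v,u],\tag{A}\\
&\sum_{\zeta\in H}[\p\zeta]-\sum_{j=1}^r[M_j\p]\qquad\text{for an $H$-chain},\tag{B}\\
&[x;u,v]-[x;u^{-1},v^{-1}]-[x;e^{cx}u,e^cv]+[x;e^{-cx}u^{-1},e^{-c}v^{-1}],\tag{C}\\
&[x;u,v]+[x;u^{-1},v^{-1}]-[-x;u,v^{-1}]-[-x;u^{-1},v].\tag{D}
\end{align}
In (C), both $x$ and $c$ are constant. In (D), $x$ is constant and not real. These sums and the symbols of degenerate triples are called the \emph{basic relations}.

\begin{theorem}\label{main}
Let $\p_1,\dots,\p_m$ be admissible triples and let $c_1,\dots,c_m$ be functions of closed form. Then $\sum_ic_i\F(\p_i)$ is of closed form if and only if $\sum_ic_i[\p_i]$ is a linear combination of basic relations with coefficients of closed form. If the $c_i$ are constant, these coefficients can be taken constant.
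\end{theorem}

Functions are called \emph{differentially independent} over a field if they and all their derivatives are algebraically independent over it.

\begin{theorem}\label{diffind}
Let $\xi_1,\dots,\xi_m$ be $\CC$-linear combinations of symbols in one variable, each symbol having constant first entry. Suppose that no nontrivial linear combination of the $\xi_k$ is a combination of basic relations. Then $\F(\xi_1),\dots,\F(\xi_m)$ are differentially independent over the field of differentially algebraic functions.
\end{theorem}

The second part of the next corollary is a converse to the evaluation at rationals in \cite{ck}.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item In Theorem \ref{main}, the relations \textup{(C)} and \textup{(D)} are not needed if $|u|,|v|<1$ for each $\p_i=(x;u,v)$ with constant $x$.
\item A single function $\F(\p)$ is of closed form if and only if $\p$ is degenerate.
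\item In general, neither \textup{(C)} nor \textup{(D)} follows from the other basic relations.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not classify nonlinear identities in which $x$ varies. Our results concern functions, and assert nothing about relations among individual numerical values.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proofs of the subdivision and inversion formulas}

\begin{proof}[Proof of Theorem \ref{subdiv}]
By \eqref{series}, the first sum in \eqref{subdiveq} is $-n\sum u^mv^k/(m(mx+k))$, taken over $(m,k)\in H^\perp$ with $m,k>0$. The multiples of the vectors $(a_j,b_j)$, $0<j<r$, give the dilogarithms in \eqref{subdiveq}. Every other point is uniquely $h(a,b)+l(c,d)$, where $h,l\ge1$ and $(a,b),(c,d)$ are the rows of some $M_j$. Put $y=(ax+b)/(cx+d)$. Since $a-cy=n/(cx+d)$, we have
\[
\frac{n}{m(mx+k)}=\frac{a-cy}{(ha+lc)(hy+l)}=\frac1{h(hy+l)}-\frac{c}{h(ha+lc)}.
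\]
These points therefore contribute $\F(M_j\p)-\F(a/c;w_{j-1},w_j)$. The second term is absent for $j=r$, where $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inversion}]
For $v=-1$, split the integral at $1$ and replace $t$ by $1/t$ in the second part. The two parts are
\[
-\frac1x\Li(u)+\F(x;u,-1)\qquad\text{and}\qquad-\F(x;u^{-1},-1)+\log(-u)\log2+\frac{\pi^2x}{12},
\]
which proves this case. The operator $\mathcal D=xu\partial_u+v\partial_v$ kills $z$, and $\mathcal D\F=v\log(1-u)/(1-v)$ by \eqref{ray}. Hence $\mathcal D$ sends both sides of the proposition to $-\log(1-u)+\log(-u)/(1-v)$. Every integral curve of $\mathcal D$ in the region $u,v<0$ meets $v=-1$.
\end{proof}

\subsection{The basic relations are functional equations}
In this subsection there is one variable $t$, and $\partial f=f'=df/dt$. We write $\ee(w)=e^{2\pi\ii w}$ and $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$.

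We shall use the following fact several times. Suppose that $x$, $e^{\ell_1}$, $e^{\ell_2}$ are algebraic functions. Then
\begin{equation}\label{logs}
\ell_1=x\ell_2,\ \ x\text{ non-constant}\quad\Longrightarrow\quad\ell_1=\ell_2=0 .
\end{equation}
Indeed $\ell_2=(\ell_1'-x\ell_2')/x'$ and $\ell_1=x\ell_2$ are algebraic. An algebraic function with algebraic exponential is constant, and so both vanish. If instead $x$ is an irrational constant, the residues of $d\ell_1=x\,d\ell_2$ show that $\ell_1$ and $\ell_2$ are constant.

Write $f\approx g$ if $f-g$ is a linear combination, with algebraic functions as coefficients, of $1$, of logarithms and dilogarithms of algebraic functions, and of functions $\partial\log(1-uv^{-x})$ with $x,u,v$ algebraic. Such a combination is of closed form.

Let $\p$ be admissible and non-degenerate. Put $U=ue^{-xs}$, $V=ve^{-s}$, $\kappa(U)=U/(1-U)$ and $\{f,g\}=f_tg_s-f_sg_t$. Define
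\begin{equation}\label{G}
G(\p)=\int_R\kappa(U)\kappa(V)\{\log U,\log V\}\,ds
=\int_R\frac{x's+xv'/v-u'/u}{(u^{-1}e^{xs}-1)(v^{-1}e^s-1)}\,ds .
\end{equation}
If $u$ or $v$ is identically $1$, the integrand has at most a simple pole at $s=0$, with algebraic residue. We then take the finite part, discarding the multiple of $\log\epsilon$ in $\int_\epsilon^\infty$. A rescaling of $s$ by an algebraic function does not affect the finite part up to $\approx$.

The other poles are $s=\ell$ with $e^\ell=v$ and $s=\ell/x$ with $e^\ell=u$. By \eqref{logs} and the sentence after its proof, no two of them coincide identically. Their residues are, respectively,
\begin{equation}\label{residues}
\partial\log(1-ue^{-x\ell})\qquad\text{and}\qquad-\partial\log(1-ve^{-\ell/x}).
\end{equation}

\begin{lemma}\label{Glemma}
\leavevmode
\begin{enumerate}
\item $G(\p)$ continues meromorphically along every path on which $x\in\CC'$ and which avoids a certain finite set. Every continuation differs from \eqref{G} by a finite linear combination of the residues \eqref{residues}.
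\item $\partial\F(\p)\approx G(\p)$ for every branch.
\item Suppose that $\varepsilon\im(x)>0$ with $\varepsilon=\pm1$. Then, omitting any identically vanishing factor,
\begin{equation}\label{reflection}
G(x;u,v)-G(-x;u,v^{-1})\approx-2\pi\ii\varepsilon\,\partial\log\big(uv^{-x};\ee(\varepsilon x)\big)_\infty .
\end{equation}
\item $\F$ maps each basic relation to a function of closed form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near each point of the path some ray avoids the poles, and the integral along it is holomorphic. Only finitely many poles lie between two permitted rays.

(2) The integral \eqref{ray} is $\int_R\log(1-U)\,\partial_s\log(1-V)\,ds$. Differentiation and integration by parts give
\[
\partial\F(\p)=G(\p)-\log(1-u)\,\partial\log(1-v),
\]
with $\log x$ in place of $\log(1-u)$ if $u=1$. The substitution $s\mapsto s/x$ gives $G(x;u,v)\approx-G(1/x;v,u)$, which settles the case $v=1\ne u$. For $u=v=1$, differentiate \eqref{herglotz}. Part (1) covers the other branches.

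(3) We have $\kappa(1/V)=-1-\kappa(V)$, and $\int\kappa(U)\{\log U,\log V\}\,ds\approx0$. Replacing $s$ by $-s$, we see that $G(-x;u,v^{-1})$ is, up to $\approx$, the integral \eqref{G} along a ray with $\re(s)<0<\re(xs)$. Rotate one ray to the other inside the half-plane $\re(xs)>0$. Up to finitely many, the poles crossed are $s=\log v-2\pi\ii\varepsilon k$ with $k\ge0$. Their residues give \eqref{reflection}.

(4) The triples in a basic relation are either all degenerate or all non-degenerate. If $x=a/b$ is rational, the substitution $e^{-s}=y^b$ evaluates \eqref{ray} in logarithms and dilogarithms. In the non-degenerate case it suffices to consider $G$, and (A) has just been treated.

For (B), put $W_j=U^{a_j}V^{b_j}$. The decomposition of lattice points in the proof of Theorem \ref{subdiv} gives the identity of rational functions
\[
\sum_{(\alpha,\beta)\in H}\kappa(\alpha U)\kappa(\beta V)=n\sum_{j=1}^r\kappa(W_{j-1})\kappa(W_j)+n\sum_{j=1}^{r-1}\kappa(W_j).
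\]
Multiply by $\{\log U,\log V\}=n^{-1}\{\log W_{j-1},\log W_j\}$ and integrate. After rescaling $s$ by $a_jx+b_j$, the first sum on the right gives $\sum_jG(M_j\p)$. The second is $\approx0$.

For (C), the Jacobian $\Omega=xv'/v-u'/u$ does not depend on $s$. Translating $s$, we find that the value of $G$ on (C) is
\[
\approx\Omega\int_0^{-c}\big(\kappa(U)\kappa(V)-\kappa(1/U)\kappa(1/V)\big)ds=-\Omega\int_0^{-c}\big(1+\kappa(U)+\kappa(V)\big)ds\approx0 .
\]

For (D), two applications of \eqref{reflection} give $-2\pi\ii\varepsilon\,\partial\log\theta(uv^{-x})$, where $\theta(z)=(z;q)_\infty(q/z;q)_\infty$ and $q=\ee(\varepsilon x)$ is constant. This is of closed form, because $(z\,d/dz)^2\log\theta$ is an elliptic function of $\log z$.
\end{proof}

\subsection{Reduction of formal sums}\label{reduction}
This subsection is purely algebraic and allows any number of variables. We discard degenerate symbols.

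Let $\mathsf T$ be the group of roots of unity when $x$ is non-constant, and $\CC^*$ when $x$ is constant. Then \eqref{action} extends to an action of $\GL(\QQ)$ on non-degenerate triples modulo $\mathsf T^2$. We call the orbits \emph{classes}. A class is \emph{torsion} if it contains a triple $(x;1,1)$.

A \emph{fan} is a sequence of vectors $\lambda_j\in\ZZ^2$, $j\in\ZZ/2r\ZZ$, going once counterclockwise around $0$, such that $\lambda_{j+r}=-\lambda_j$ and the matrix $\gamma_j$ with rows $\lambda_{j-1},\lambda_j$ has determinant $1$. Any finite set of rational rays occurs in some fan.

\begin{lemma}\label{normal}
Modulo \textup{(A)} and \textup{(B)}, every formal sum is a sum, over finitely many distinct classes, of expressions
\begin{equation}\label{nf}
\sum_{j\bmod 2r}\ \sum_{\zeta\in\mathsf T^2}c_j(\zeta)\,[\gamma_j(\p\zeta)],
\end{equation}
where $\p$ is a triple of the class. Only finitely many terms occur, and all are admissible. The fan is the same for all classes. Base triples $\p$ whose first entries are $\GL(\QQ)$-equivalent have equal first entries, and the base triple of a torsion class is $(x;1,1)$.
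\end{lemma}

\begin{proof}
Choose base triples with the last two properties. After extracting roots of their entries $u,v$, each given triple $\q$ is $M\p$ modulo $\mathsf T^2$ for an integer matrix $M$. By (A) we may assume that $n=\det M>0$. Choose a fan containing the rays of the rows of all these matrices.

Obtain $\q'$ from $\q$ by taking $n$-th roots of the last two entries. Relation (B) for $\mu_n^2$ and the chain $(n,0),(0,n)$ reads
\begin{equation}\label{scalar}
[\q]\equiv\sum_{\eta\in\mu_n^2}[\q'\eta].
\end{equation}
Let $M^*=nM^{-1}$, and let $H\subset\mu_n^2$ be the group with $H^\perp=\ZZ^2M^*$. The vectors $\lambda_jM^*$, for $\lambda_j$ in the cone spanned by the rows of $M$, form an $H$-chain. Apply (B) to each coset of $H$ in \eqref{scalar}. The resulting triples $\gamma_jM^*(\q'\eta)$ equal $\gamma_j\p$ modulo $\mathsf T^2$. They are admissible because nonsingular matrices with nonnegative entries preserve $\CC'$.
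\end{proof}

We make two further normalizations.

\emph{Torsion classes.} Let $N$ be a common multiple of the orders of all $\zeta$ occurring with non-constant $x$. Call $\lambda=(a,b)$ \emph{primitive} modulo $N$ if $\gcd(a,b,N)=1$. In a torsion class $\gamma_{j+r}(\p\zeta)=\gamma_j(\p\zeta^{-1})$, so we keep only $1\le j\le r$. We claim that we can also arrange that
\begin{equation}\label{red1}
\phi_j(a,b):=\sum_{(\alpha,\beta)\in\mu_N^2}c_j(\alpha,\beta)\alpha^a\beta^b\quad\text{vanishes unless $(a,b)$ is primitive modulo $N$.}
\end{equation}
For a function $\psi$ on $(\ZZ/N\ZZ)^2$ and $d\mid N$, relation \eqref{scalar} identifies $\psi(\lambda)1_{d\mid\lambda}$ with $d^{-2}\psi(d\lambda)$. By M\"obius inversion it identifies the restriction of $\psi$ to primitive vectors with $S\psi(\lambda)=\sum_{d\mid N}\mu(d)d^{-2}\psi(d\lambda)$. The operator $S$ is invertible, since $\|S-1\|_\infty\le\pi^2/6-1<1$. Taking $\psi=S^{-1}\phi_j$ proves the claim.

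\emph{Classes with constant $x$.} Put
\[
\gamma_j\p=(x_j;u_j,v_j),\qquad c_j^\pm=\tfrac12(c_j\pm c_{j+r}),\qquad\Lambda=\{(e^{cx},e^c):c\in\CC\}.
\]
Modulo (C), the difference $[\gamma_j(\p\zeta)]-[\gamma_{j+r}(\p\zeta)]$ depends only on the coset $\zeta\Lambda$. So we can arrange that
\begin{equation}\label{red2}
\text{the $c_j^-$ are supported on a fixed set of representatives of $(\CC^*)^2/\Lambda$.}
\end{equation}
If $x$ is real, there is an index $j_0$ with $x_{j_0}=x_{j_0+r}<0$, and then $c_{j_0}=c_{j_0+r}=0$. If $x$ is not real, (B) for the trivial group merges the cones between $-\lambda_j$ and $\lambda_{j-1}$, and (A) then gives
\begin{equation}\label{half}
\sum_{j-r<i\le j}[\gamma_i\p]\equiv[x_j;u_j,v_j]-[-x_j;u_j,v_j^{-1}].
\end{equation}
The same holds for $\p\zeta$. Thus (D) says that $\sum_i[\gamma_i(\p\zeta)]\equiv0$, and we fix any index $j_0$. In both cases we can arrange that
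\begin{equation}\label{red3}
c_{j_0}^+=0 .
\end{equation}

A sum as in Lemma \ref{normal} is \emph{reduced} if it satisfies \eqref{red1}, \eqref{red2} and \eqref{red3}. Finitely many sums can be reduced with the same choices, and the reduced sums then form a vector space. All our operations on the coefficients were $\CC$-linear.

\subsection{Non-constant $x$: the natural boundary}
We return to one variable.

\begin{lemma}\label{mean}
Let $w$ be analytic on a compact interval $J$, with $\im w\ge0$, and suppose that $w(\rho)$ is not of the form $a+b\rho$ with $a,b\in\QQ$. Let $h$ be continuous on $J$. Then
\[
\sum h(n/m)\,\ee\big(mw(n/m)\big)=o(Y^2),
\]
where the sum is over the coprime pairs $(m,n)$ in a fixed class modulo $N$ with $0<m\le Y$ and $n/m\in J$.
\end{lemma}

\begin{proof}
Approximating by step functions, we may take $h=1$. If $\im w$ is not identically zero, the terms decay away from its finitely many zeros, and we are done. So let $w$ be real. Remove the coprimality condition by M\"obius inversion. The divisors exceeding $d_0$ contribute $O(Y^2/d_0)$, so it suffices to treat the sum over a coset of $N'\ZZ^2$ for fixed $N'$.

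The partial derivatives of $W(m,n)=mw(n/m)$ are $w'(\rho)$ and $w(\rho)-\rho w'(\rho)$ at $\rho=n/m$, and its second derivatives are $O(1/m)$. One first derivative, say $\psi(\rho)$, is not a rational constant, and so is irrational almost everywhere. Average the sum over shifts of the corresponding variable by $lN'$, $0\le l<L$. This gives
\[
\limsup_{Y\to\infty}Y^{-2}\Big|\sum\ee(W)\Big|\ll\int_J\Big|\frac1L\sum_{l<L}\ee(lN'\psi(\rho))\Big|\,d\rho,
\]
and the right-hand side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proposition}\label{moving}
Let $\xi$ be a reduced sum with coefficients of closed form. If $\F(\xi)$ is of closed form, then $\xi$ contains no symbol with non-constant $x$.
\end{proposition}

\begin{proof}
Write $\xi=\sum c_i[x_i;u_i,v_i]$ with distinct triples and $c_i\ne0$, and suppose that some $x_i$ is non-constant.

\emph{Step 1: passage to the boundary.} Let $X$ be a compact Riemann surface on which all our algebraic functions are meromorphic. Remove from $X$ the following countable set:
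\begin{itemize}
\item the exceptional points of the $c_i$, of $\F(\xi)$ and of Lemma \ref{Glemma};
\item the poles of all residues \eqref{residues};
\item the points where a non-constant $x_i$ is ramified or takes a value in $\mathbb P^1(\QQ)$;
\item the isolated intersection points of any two curves $x_i^{-1}(\RR)$ with $x_i$ non-constant.
\end{itemize}
The rest of $X$ is path connected. Follow a path in it up to the first point $t_0$ at which the set $I=\{i:x_i(t_0)<0\}$ is nonempty. In a small disc $D$ about $t_0$ the curves $x_i^{-1}(\RR)$, $i\in I$, form a single arc, and the path arrives from one side $D^+$ of it.

For $i\in I$ choose $\tau_i=\pm x_i$ with $\im\tau_i>0$ on $D^+$, and put $2\pi\ii w_i=\log u_i-x_i\log v_i$. The function $G(-x_i;u_i,v_i^{-1})$ is holomorphic at $t_0$, and so are the terms with $i\notin I$. By \eqref{reflection}, after absorbing the signs into the $c_i$,
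\begin{equation}\label{boundary}
\sum_{i\in I}c_i\log\big(\ee(w_i);\ee(\tau_i)\big)_\infty\quad\text{extends holomorphically to $D$.}
\end{equation}
This persists under continuation in $D^+$. We may replace $D$ by any smaller disc centred on the arc, and may add integer multiples of $\tau_i$ to $w_i$. Since $\im w_i$ is real analytic on the arc, we can therefore assume, for each $i\in I$, that either $\im w_i<0$ on $D$ or $\im w_i\ge\im\tau_i$ on $D^+$.

\emph{Step 2: consequences of the normal form.} Let $i,i'\in I$ have $\GL(\QQ)$-equivalent $\tau_i$ and $\tau_{i'}$. Their base triples have the same $x$. Now $\gamma_jx(t_0)<0$ means that the line $\{(a,b):ax(t_0)+b=0\}$ passes between $\lambda_{j-1}$ and $\lambda_j$, and this determines $j$ modulo $r$. Hence $x_i=x_{i'}$ and $\tau_i=\tau_{i'}=:\tau$.

Suppose moreover that $kw_i-k'w_{i'}\in\QQ+\QQ\tau$ for positive integers $k,k'$. By \eqref{logs}, $(u_i,v_i)^k=(u_{i'},v_{i'})^{k'}$ up to roots of unity. So the triples lie in one class, and \eqref{nf} gives $(u_i,v_i)=(u_{i'},v_{i'})^{\pm1}$ up to $\mu_N^2$. Consequently
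\begin{equation}\label{star}
w_i,w_{i'}\in\tfrac1N(\ZZ+\ZZ\tau),\qquad\text{or}\qquad k=k'\ \text{ and }\ w_i-w_{i'}\in\tfrac1N(\ZZ+\ZZ\tau).
\end{equation}
The first alternative occurs exactly for the torsion class. By \eqref{logs} again, $w_i-w_{i'}\in\ZZ+\ZZ\tau$ only if $i=i'$.

Given a nonempty subset $I'\subset I$, choose an index of $I'$, say $1$, whose field $\QQ(\tau_1)$ is minimal under inclusion. Use $\tau=\tau_1$ as a coordinate. If $i\in I'$ and $\tau_i\in\QQ(\tau)$, then minimality makes $\tau_i$ a M\"obius transform of $\tau$, so $\tau_i=\tau$. Call a rational value $\rho$ of $\tau$ on the arc \emph{good} if $\tau_i(\rho)$ is irrational for all $i\in I'$ with $\tau_i\ne\tau$.

Only $O(Y)$ values with denominator at most $Y$ fail to be good. Indeed, if the irreducible curve relating $\tau$ and $\tau_i\ne\tau$ has infinitely many rational points, it is defined over $\QQ$ and has degree at least $2$ over the $\tau$-line. The values in question then form a thin set, and a thin subset of $\mathbb P^1(\QQ)$ has $O(Y)$ points of height at most $Y$ \cite[\S3.4]{serre}.

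\emph{Step 3: no $w_i$ has negative imaginary part.} Otherwise apply Step 2 to $I'=\{i:\im w_i<0\}$ and fix a good $n/m$. The function $y=-w_1/(m\tau-n)$ has a simple pole at $n/m$, and its large positive values trace a curve entering $D^+$ transversally. At each large integer value of $y$, the product with index $1$ in \eqref{boundary} vanishes.

Suppose that the product with index $i\in I'$ also vanishes at a set of these integers of positive upper density. Define real functions $a(y),b(y)$ on the curve by $w_i+a+b\tau_i=0$. They are meromorphic at $y=\infty$ with at most a simple pole, and $b=-\im w_i/\im\tau_i$ is asymptotic to a positive multiple of $y$. Both take integer values on our set.

We now use D\"orge's divided difference argument. For some fixed $0<h<h'$, the set contains infinitely many triples $y,y+h,y+h'$. The second divided differences of $a$ and $b$ on these triples have bounded denominators and tend to $0$, so they eventually vanish. By Rolle's theorem the zeros of $a''$ and $b''$ accumulate at $\infty$. Thus $a$ and $b$ are affine functions with rational coefficients.

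It follows that $\tau_i(n/m)=-\lim a/b$ is rational, and so $\tau_i=\tau$. Hence $a=-kny+a_0$ and $b=kmy+b_0$ with $k,a_0,b_0\in\QQ$ and $k>0$. This means that $w_i=kw_1-a_0-b_0\tau$. By \eqref{star} we have $k=1$. Then $a_0,b_0\in\ZZ$, and so $i=1$.

The products with $i\notin I'$ have no zeros in $D^+$. There is therefore a point of $D^+$ at which only the product with index $1$ vanishes. Continuing \eqref{boundary} around it gives $c_1=0$, a contradiction.

\emph{Step 4: radial limits.} Now $\im w_i\ge\im\tau_i$ for all $i\in I$. Apply Step 2 to $I'=I$. Let $\tau=n/m+\ii y$, where $n/m$ is good and in lowest terms, and let $y\to0^+$. Up to a constant,
\[
\log\big(\ee(w_i);\ee(\tau_i)\big)_\infty=-\sum_{k\ge1}\frac{\ee(kw_i)}{k(1-\ee(k\tau_i))}.
\]
Since $\im\tau_i\asymp y$, the $k$-th term multiplied by $y$ is $O(k^{-2})$ uniformly. This product tends to $0$ unless $\tau_i=\tau$ and $m\mid k$, in which case it tends to $\ee(kw_i(n/m))/(2\pi k^2)$. Multiplying \eqref{boundary} by $y$, we obtain
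\begin{equation}\label{radial}
\sum_{i:\ \tau_i=\tau}c_i(n/m)\,\Li\big(\ee(mw_i(n/m))\big)=0\qquad\text{for all good $n/m$.}
\end{equation}

Group these indices by the class of $w_i$ modulo $\QQ+\QQ\tau$. By \eqref{star}, in the $\nu$-th group we have $w_i=\omega_\nu+a_i+b_i\tau$, with $(a_i,b_i)\in\frac1N\ZZ^2$ distinct modulo $\ZZ^2$. We reserve $\nu=0$, with $\omega_0=0$, for the torsion class. For $\lambda=(m,n)$ and $\rho$ on the arc put $\phi_\nu(\lambda,\rho)=\sum_ic_i(\rho)\ee(a_im+b_in)$, summed over the group. Then \eqref{radial} becomes
\begin{equation}\label{expansion}
A_0(\lambda,\rho)+\sum_{\nu\ne0}\sum_{k\ge1}\frac{\phi_\nu(k\lambda,\rho)}{k^2}\,\ee\big(mk\omega_\nu(\rho)\big)=0,\qquad\rho=\frac nm,
\end{equation}
where $A_0(\lambda,\rho)=\sum_kk^{-2}\phi_0(k\lambda,\rho)$. By \eqref{star}, the exponents $0$ and $k\omega_\nu$ are pairwise incongruent modulo $\QQ+\QQ\tau$.

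Regard the coefficients in \eqref{expansion} as functions of $\rho$ and of a primitive class $\lambda$ modulo $N$. They are not all zero. Indeed, $\phi_\nu\ne0$ for each group, by independence of characters. For $\nu\ne0$ it remains to note that every class is a positive multiple of a primitive one. For $\nu=0$, fix $\rho$ with $\phi_0(\cdot,\rho)\ne0$ and choose $\lambda$ maximizing $|\phi_0|$. This $\lambda$ is primitive by \eqref{red1}, and $|A_0|\ge(2-\pi^2/6)|\phi_0|>0$ there.

Discard the terms with zero coefficient. On a suitable subinterval, one remaining exponent $\omega_*$ has the least imaginary part at every point, since only the smallest remaining $k$ for each $\nu$ needs to be compared. Let $A_*$ be its coefficient, and choose a primitive class on which $A_*\ne0$. Multiply \eqref{expansion} by $\overline{A_*}\,\ee(-m\omega_*(\rho))$ and sum over the good pairs in this class with $m\le Y$. The terms are uniformly $O(k^{-2})$, and only $O(Y)$ pairs are missing. Lemma \ref{mean} therefore gives $\sum|A_*|^2=o(Y^2)$. This is impossible, because the coprime pairs in a primitive class have positive density in every sector.
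\end{proof}

\subsection{Constant $x$: monodromy and differential independence}
In this subsection all first entries are irrational constants. Let $X$ be as before, and let $X^\circ$ be the complement of the finite sets of Lemma \ref{Glemma}.

We first note that $\GL(\QQ)$ acts freely on each class. Suppose that $g\p=\p$ modulo constants. Then $g$ fixes a nonzero vector $(\ord_Pu,\ord_Pv)^T$, so it has rational eigenvalues, one of which is $1$. It also has the irrational eigenline spanned by $(x,1)^T$. Hence $g$ is scalar, and $g=1$.

The following is a form of Ostrowski's argument \cite{ostrowski}.

\begin{lemma}\label{ostrowski}
Let $E\subset E'$ be differential fields of characteristic zero, and let $\Pi$ be a group of differential automorphisms of $E'$ preserving $E$. Let $g_1,\dots,g_m\in E'$ satisfy $\sigma g_k-g_k\in E$ for all $\sigma\in\Pi$. If the $g_k$ are differentially dependent over $E$, then there are $f\in E$ and linear differential operators $L_k$ over the fixed field $E^\Pi$, not all zero, such that
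\begin{equation}\label{linear}
\sum_kL_k(\sigma g_k-g_k)=f-\sigma f\qquad(\sigma\in\Pi).
\end{equation}
\end{lemma}

\begin{proof}
Choose a minimal algebraically dependent family $h_1,\dots,h_l$ among the $g_k$ and their derivatives. Its ideal of relations in $E[Y_1,\dots,Y_l]$ has a single generator $Q$, which we normalize so that some monomial of top degree has coefficient $1$. Let $\sigma$ act on the coefficients and by $Y_i\mapsto Y_i+\sigma h_i-h_i$. This action preserves the ideal, so it fixes $Q$, and hence all partial derivatives of $Q$. One of these derivatives, possibly $Q$ itself, has degree exactly one, say $\sum a_iY_i+f$. Its invariance means that $a_i\in E^\Pi$ and $\sum a_i(\sigma h_i-h_i)=f-\sigma f$.
\end{proof}

In \eqref{nf} put $\delta_j=c_j-c_{j+1}$. Call a sum \emph{unramified} if, for every class and every $j$ with $v_j$ non-constant,
\begin{equation}\label{unram}
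\delta_j(\zeta)+\delta_{j+r}(\zeta)=0\qquad\text{and}\qquad\sum_{\eta\in\Lambda}\delta_j(\zeta\eta)=0\qquad\text{for all $\zeta$.}
\end{equation}

\begin{lemma}\label{monodromy}
Let $\xi_1,\dots,\xi_m$ be reduced sums with constant coefficients which are linearly independent modulo unramified sums. After replacing $X$ by a finite cover, the functions $g_k=G(\xi_k)$ are differentially independent over the field $K$ of all meromorphic functions on $X^\circ$.
\end{lemma}

\begin{proof}
\emph{Step 1: the residues.} Put $z_j=u_jv_j^{-x_j}$. Write $\gamma_j(\p\zeta)=(x_j;\alpha u_j,\beta v_j)$, let $e^\ell=\beta v_j$, and put $z=\alpha u_je^{-x_j\ell}$, a constant multiple of $z_j$. The logarithm $\ell$ gives one pole for the term $j$ of \eqref{nf} and one for the term $j+1$. Since $\lambda_{j-1}+\lambda_{j+1}\in\ZZ\lambda_j$, their residues \eqref{residues} are
\begin{equation}\label{pair}
\partial\log(1-z)\qquad\text{and}\qquad-\partial\log(1-z^{-1}).
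\end{equation}
Replacing $j$ by $j+r$ replaces $\beta v_j$ and $z$ by their inverses.

Suppose that $v_j$ is non-constant. Then $z_j$ is transcendental, having an irrational exponent at a zero of $v_j$. We claim that, among all classes and indices, only $z_j$ and $z_{j+r}$ have logarithmic derivative in $\QQ^*\,\partial\log z_j$. Let $\tilde u\tilde v^{-\tilde x}$ be such a function, so that
\[
\dv u_j-x_j\dv v_j=\rho\,(\dv\tilde u-\tilde x\dv\tilde v),\qquad\rho\in\QQ^*.
\]
At a zero of $v_j$ this shows that $\tilde x=ax_j+b$ with $a\in\QQ^*$ and $b\in\QQ$. Comparing the coefficients of $1$ and $x_j$, we find that
\[
(\tilde x;\tilde u,\tilde v)=\frac1{\rho a}\begin{pmatrix}a&b\\0&1\end{pmatrix}\gamma_j\p\quad\text{modulo constants.}
\]
So the class is the same, and by freeness the vector of the fan in question is proportional to $\lambda_j$. This proves the claim.

\emph{Step 2: a linear relation.} After passing to a finite cover of $X$, the group generated by $\CC(X)^*$ and the $z_j$ of all classes is $\CC(X)^*\times\langle y_1,\dots,y_d\rangle$, where no nontrivial monomial in the $y_i$ is algebraic. The group $\Pi=\pi_1(X^\circ)$ acts on the meromorphic functions on the universal cover, and it multiplies each monomial by a character. A single-valued monomial has moderate growth and so lies in $\CC(X)$. The characters are therefore distinct. It follows that $E=K(y_1,\dots,y_d)$ is a rational function field over $K$ and that $E^\Pi=K$.

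By Lemma \ref{Glemma}(1), $\sigma g_k-g_k\in E$. Assume that the $g_k$ are differentially dependent, so that \eqref{linear} holds. Let $n$ be the largest order of the $L_k$, and let $a_k\in K$ be the coefficient of $\partial^n$ in $L_k$.

Fix a class and an index $j$ with $v_j$ non-constant. Choose the $y_i$ so that $z_j=hy_1^l$ with $h\in\CC(X)$ and $l\ge1$. Let $\sigma\in\Pi$, and let $A\subset\CC^*$ satisfy $(\sigma z_j/z_j)A=A$. Define a $K$-linear map $\Phi:E\to\overline K$ as follows. Expand in $K(y_1)((y_2))\cdots((y_d))$ and take the constant term; this commutes with $\partial$ and $\sigma$. Decompose the result into partial fractions in $y_1$. Then add the coefficients of $(1-y_1/b)^{-n-1}$ over all $b\in\overline K^{\,*}$ with $(hb^l)^{-1}\in A$. The condition on $A$ gives $\Phi\sigma=\Phi$, so $\Phi$ kills the right-hand side of \eqref{linear}.

Consider $\Phi(\partial^{i+1}\log(1-z))$ for $0\le i\le n$, where $z$ occurs in one of our residues. It vanishes unless $i=n$ and $z$ is a nonzero power of some such $y_1/b$. By Step 1 this forces $z=(az_j)^{\pm1}$ with $a\in A$. In that case the value is $-l\,n!\,(l^{-1}\partial\log z_j)^{n+1}$, which is nonzero and independent of $a$ and of the sign. Hence
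\begin{equation}\label{mk}
\sum_ka_km_k=0,
\end{equation}
where $m_k$ is the total coefficient in $\sigma g_k-g_k$ of the terms $\partial\log(1-(az_j)^{\pm1})$ with $a\in A$.

\emph{Step 3: local monodromy.} Let $\sigma$ be a small loop around $P\in X$. Since $\Phi\sigma=\Phi$, we may compute $m_k$ from the branches \eqref{G} near $P$. Along the loop the integral gains $2\pi\ii$ times each residue, multiplied by the signed number of times the pole crosses $R$, up to one overall sign.

For the poles $s=\log v$, the sum of these numbers is the winding number of $v$ about $1$, namely $\ord_P(1-v)$. If $v(P)\ne1,\infty$, each number is zero. If $v(P)=1$, only the logarithm vanishing at $P$ contributes. The same holds for the poles $s=x^{-1}\log u$.

Given $\zeta$, first take $P$ with $\beta v_j(P)=1$. Then $\sigma z_j=z_j$. Let $A=\{a\}$, where $az_j=\alpha u_je^{-x_j\ell}$ and $\ell(P)=0$. By \eqref{pair}, $m_k$ is a fixed nonzero multiple of the number $\delta_j(\zeta)+\delta_{j+r}(\zeta)$ belonging to $\xi_k$.

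Next take a pole $P$ of $v_j$, so that the poles attached to $\lambda_{j+r}$ do not contribute. As $\ell$ varies, the constants $\alpha u_je^{-x_j\ell}/z_j$ fill a coset $A$ of $\ee(x_j\ZZ)$. Two values of $\zeta$ give the same coset exactly when they are congruent modulo $\Lambda$. For this $A$, the number $m_k$ is a fixed nonzero multiple of $\sum_{\eta\in\Lambda}\delta_j(\zeta\eta)$.

Choose $t_1$ at which the $a_k$ are finite and not all zero. By \eqref{mk}, the sum $\sum a_k(t_1)\xi_k$ is unramified, contrary to the hypothesis.
\end{proof}

Unramified sums will lead to single-valued functions, which monodromy cannot detect. They are handled by the next lemma.

\begin{lemma}\label{poch}
Let $(x_\nu;u_\nu,1)$ be finitely many triples in distinct classes, where $x_\nu$ is a non-real constant and $u_\nu$ is non-constant. Choose $q_\nu=\ee(\pm x_\nu)$ with $|q_\nu|<1$. Then the functions
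\[
g_{\nu,a}=\partial\log(au_\nu;q_\nu)_\infty,
\]
where for each $\nu$ the number $a\in\CC^*$ runs over finitely many values distinct modulo $q_\nu^{\ZZ}$, are differentially independent over $\CC$.
\end{lemma}

\begin{proof}
We first show that, for $\mu\ne\nu$ and $c,c'\in\CC^*$,
\begin{equation}\label{finite}
u_\nu^{-1}(cq_\nu^{\ZZ})\cap u_\mu^{-1}(c'q_\mu^{\ZZ})\quad\text{is finite.}
\end{equation}
By a theorem of Lang \cite{lang}, an irreducible curve in $(\CC^*)^2$ with infinitely many points in a finitely generated group is a translate of a subtorus. If \eqref{finite} failed, $u_\nu$ and $u_\mu$ would thus be multiplicatively dependent modulo constants. Comparing two points of the intersection, we would find that $q_\nu$ and $q_\mu$ are multiplicatively dependent, so that $x_\mu\in\QQ x_\nu+\QQ$. An upper triangular matrix would then put the two triples in the same class.

Let $\vartheta_\nu(z)=z\frac d{dz}\log\big((z;q_\nu)_\infty(q_\nu/z;q_\nu)_\infty\big)$. Up to an affine function, $\vartheta_\nu(e^y)$ is a Weierstrass zeta function; let $\wp_\nu$ be the associated $\wp$-function. Let $E$ be the field generated over $\CC(X)$ by all $\vartheta_\nu(u_\nu)$, $\wp_\nu(\log u_\nu)$ and $\wp_\nu'(\log u_\nu)$. By the addition theorems it is a differential field containing every $\vartheta_\nu(au_\nu)$.

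For $P\in X$ let $k_P$ be the field of meromorphic germs at $P$. The addition theorems also show that $k_PE/k_P$ is strongly normal in the sense of Kolchin \cite[Chapter VI]{kolchin}, and that each of its differential automorphisms has the form
\[
\sigma:\vartheta_\nu(au_\nu)\longmapsto\vartheta_\nu(as_\nu u_\nu)+b_\nu\qquad(s_\nu\in\CC^*,\ b_\nu\in\CC).
\]
By Kolchin's theory these automorphisms form an algebraic group with fixed field $k_P$, and $\sigma\mapsto s_\nu$ is a morphism to the elliptic curve $\CC^*/q_\nu^{\ZZ}$. If $u_\nu(P)$ is $0$ or $\infty$, the poles of $\wp_\nu(\log u_\nu)$ accumulate at $P$, so this function is transcendental over $k_P$. The image of the morphism is then infinite, and hence is the whole curve.

Put $\epsilon_\nu(P)=1$ if $u_\nu(P)=\infty$, and $\epsilon_\nu(P)=0$ otherwise. Then
\[
g_{\nu,a}-\epsilon_\nu(P)\,\frac{u_\nu'}{u_\nu}\,\vartheta_\nu(au_\nu)\in k_P .
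\]
So $\sigma$ restricts to an automorphism of the differential field $E'$ generated by $E$ and the $g_{\nu,a}$. Let $\sigma'$, with parameters $s'_\nu$, come in the same way from a point $Q$. The two automorphisms commute on $E$. Their commutator therefore fixes $E$, and it adds to $g_{\nu,a}$ the function $h_{\nu,a}=\sigma\sigma'g_{\nu,a}-\sigma'\sigma g_{\nu,a}$, which equals
\[
\big(\epsilon_\nu(Q)-\epsilon_\nu(P)\big)\frac{u_\nu'}{u_\nu}\Big(\vartheta_\nu(as_\nu s_\nu'u_\nu)-\vartheta_\nu(as_\nu u_\nu)-\vartheta_\nu(as_\nu'u_\nu)+\vartheta_\nu(au_\nu)\Big).
\]

Suppose that the $g_{\nu,a}$ are dependent. Apply Lemma \ref{ostrowski} to the group generated by all these commutators. It gives operators $L_{\nu,a}$ over $E$, not all zero, with $\sum L_{\nu,a}h_{\nu,a}=0$ for every commutator. Fix $(\nu,a)$ with $L_{\nu,a}\ne0$, and let $P$ be a pole and $Q$ a zero of $u_\nu$. Choose $s_\nu$ and $s'_\nu$ generically, and consider the infinite set where $as_\nu s_\nu'u_\nu\in q_\nu^{\ZZ}$. It avoids the countably many zeros and poles of the nonzero coefficients of the operators. On this set $h_{\nu,a}$ has poles, while the $h_{\nu,a'}$ with $a'\ne a$ are regular. By \eqref{finite}, the $h_{\mu,a'}$ with $\mu\ne\nu$ are regular at all but finitely many of its points. So $\sum L_{\nu,a}h_{\nu,a}$ has a pole, a contradiction.
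\end{proof}

\begin{proposition}\label{fixed}
If $\xi_1,\dots,\xi_m$ are linearly independent reduced sums with constant coefficients and constant first entries, then the $G(\xi_k)$ are differentially independent over $\CC$.
\end{proposition}

\begin{proof}
Consider one class of an unramified reduced sum. By non-degeneracy, $v_j$ is constant for at most one $j$ modulo $r$. Since $\sum_j\delta_j=0$, the first condition in \eqref{unram} holds for that index too. So $c_j^+$ is independent of $j$, and it vanishes by \eqref{red3}. By \eqref{red2}, the second condition now says that $\delta_j=0$ whenever $v_j$ is non-constant.

If no $v_j$ is constant, then $c_j=-c_{j+r}$ is independent of $j$, and so is zero. If $v_j$ is constant, then $c_i=c_j$ for $j-r<i\le j$, and $c_i=-c_j$ for the other indices. For real $x$ this again gives zero, since $c_{j_0}=0$. For non-real $x$, we use \eqref{half}, (D) and \eqref{reflection}. They show that, up to a differentially algebraic function, the value of $G$ on this class is
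\[
\mp4\pi\ii\sum_\zeta c_j(\zeta)\,\partial\log\big(a_\zeta u_j;\ee(\pm x_j)\big)_\infty .
\]
The constants $a_\zeta$ are distinct modulo $\ee(x_j\ZZ)$ by \eqref{red2}.

Now choose a basis of the span of the $\xi_k$ which begins with a basis of its unramified part. By Lemma \ref{poch}, $G$ sends the first group of basis vectors to differentially independent elements of $K$, up to differentially algebraic functions. By Lemma \ref{monodromy}, it sends the others to functions differentially independent over $K$. Adding differentially algebraic functions does not change the differential transcendence degree, and the proposition follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{diffind}]
Reduce the $\xi_k$ simultaneously. The reduced sums are linearly independent by hypothesis, so Proposition \ref{fixed} applies to them. By Lemma \ref{Glemma}, the values of $G$ on them differ from the $\partial\F(\xi_k)$ by differentially algebraic functions. Differential independence is unaffected by taking primitives or by adjoining differentially algebraic functions to the ground field.
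\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Lemma \ref{Glemma}(4), applied on each line. For necessity, Section \ref{reduction} shows that it is enough to prove that a reduced sum $\xi$ is zero if $\F(\xi)$ is of closed form.

Suppose first that there is one variable. By Proposition \ref{moving}, all first entries are constant. Write $\xi=\sum a_k\xi_k$, where the $\xi_k$ are linearly independent reduced sums with constant coefficients and the $a_k$ are of closed form. By Proposition \ref{fixed}, the $\F(\xi_k)$ are algebraically independent over the differentially algebraic functions. So all $a_k$ vanish.

In several variables, suppose that $\xi\ne0$. Choose a line on which the nonzero coefficients stay nonzero, the non-constant entries of the base triples stay non-constant, and distinct classes and distinct $\GL(\QQ)$-orbits of first entries stay distinct. This excludes only countably many proper analytic subsets of the space of lines. The restriction of $\xi$ to such a line is a nonzero reduced sum, which contradicts the case of one variable.
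\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The normalizations \eqref{red2} and \eqref{red3} do not change $c_j^+-c_{j+1}^+$. The last proof therefore shows that, if $\F(\xi)$ is of closed form, then already in Lemma \ref{normal} the functions $c_j^+$ are independent of $j$ for every class with constant $x$.

(1) Relations (C) and (D) were used only for such classes. The operations in Lemma \ref{normal} preserve the condition $|u|,|v|<1$. Fix $\zeta=(\alpha,\beta)$ and a point of the ball. If $c_j(\zeta)\ne0$, the linear form $(a,b)\mapsto a\log|\alpha u|+b\log|\beta v|$ is negative at $\lambda_{j-1}$ and $\lambda_j$. So $c_j(\zeta)$ and $c_{j+r}(\zeta)$ are never both nonzero, and both vanish for a cone containing a ray of the kernel of this form. Since $c_j^+(\zeta)$ is independent of $j$, all $c_j(\zeta)$ are zero.

(2) Let $\p$ be non-degenerate. Take it as base triple, with the four quadrants as fan. If $x$ is constant, then $c_j^+(1,1)$ depends on $j$, so $\F(\p)$ is not of closed form. If $x$ is non-constant, restrict to a generic line and apply the proof of Proposition \ref{moving}. Condition \eqref{red1} was used there only to show that $A_0\ne0$. For a single symbol of a torsion class, $\pm A_0$ is the dilogarithm of a root of unity, whose modulus is at least $2-\pi^2/6$.

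(3) Fix a class with constant $x$, non-real in the case of (D), together with a base triple $\p$ and a point $t_1$. Each triple $(\tilde x;\tilde u,\tilde v)$ of the class is $g\p$ modulo constants for a unique $g\in\GL(\QQ)$. Let $1_g$ be the characteristic function of the cone spanned by the rows of $g$. Send the symbol of this triple to
\[
\det(g)\,1_g\otimes\Big[g^{-1}\big(\log|\tilde u(t_1)|,\log|\tilde v(t_1)|\big)^T\Big]\in L^\infty(\RR^2)\otimes\CC[\RR^2],
\]
where $\CC[\RR^2]$ is the free vector space on $\RR^2$, and send all other symbols to $0$. This map kills the degenerate symbols, (A) and (B). It sends (C) to a tensor which is odd in the first factor, and nonzero for $c=1$. It sends (D) to a nonzero tensor which is even in the first factor. Hence neither family lies in the span of the other basic relations.
\end{proof}

\end{document}
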